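\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jcr}{\mathrm{jcr}}

\title{Joint Crossing Number of Curves on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two systems of disjoint curves on a surface and the number of crossings that remain after one of them is moved by a suitable homeomorphism. We prove that systems of $m$ and $n$ curves on a surface of genus $g$ can be superposed with $O(mn\log^6(g+2))$ crossings; the best earlier bound was linear in $g$. This establishes Negami's conjecture on joint crossing numbers up to a polylogarithmic factor, and it shows that the worst case for two systems of $n$ curves, over all surfaces, is $n^{2+o(1)}$.
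\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is about pairs of graphs, or pairs of curve systems, embedded in the same surface. Each of them is free of crossings, but the two may cross each other. The least number of crossings that can be reached by applying a homeomorphism to one of them is their joint crossing number. Negami introduced this quantity for graphs $G_1,G_2$ in a closed surface of genus $g$ and proved that it is $O(g\,|E(G_1)|\,|E(G_2)|)$ \cite{Negami}; for non-orientable surfaces, see Fuladi, Hubard and de Mesmay \cite{FHM}. He conjectured that the factor $g$ can be replaced by an absolute constant. Surfaces of small genus were studied by Archdeacon and Bonnington \cite{AB} and by Richter and Salazar \cite{RS}. An approach through shortest paths was proposed by Hubard, Kalu\v{z}a, de Mesmay and Tancer \cite{HKMT}, see also \cite{Universal}. To our knowledge, the linear dependence on $g$ has not been improved since 2001.

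The same question arose independently in the algorithmic theory of 3-manifolds. Matou\v{s}ek, Sedgwick, Tancer and Wagner consider systems of $m$ and $n$ curves on a surface with boundary, and homeomorphisms that fix the boundary \cite{MSTW}. On planar surfaces, they prove that $O(mn)$ crossings suffice and that this order is optimal. On arbitrary surfaces, their bound is $O((m+n)^4)$, and Negami's argument lowers the exponent to 3. We show that the correct exponent is 2.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $F$ be a compact connected surface of genus $g$, orientable or not, with any number of boundary curves. Let $\alpha$ and $\beta$ be systems of $m$ and $n$ disjoint curves and arcs in $F$, with no common endpoint. Then there is a homeomorphism $\varphi$ of $F$, fixing the boundary pointwise, such that $\varphi(\alpha)$ and $\beta$ cross at most
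\[C\,mn\,\log^6\bigl(2+\min\{g,m+n\}\bigr)\]
times.
\end{thm}

In particular, the factor $g$ in Negami's bound can be replaced by $\log^6(g+2)$. We do not prove the conjecture itself, as the logarithmic factor remains.

Our starting point is a counting argument from J\"org's work on crossing numbers of curve systems \cite[Lemma 3.2]{Jorg}. If a sum over the pairs of $k$ objects is averaged over all subsystems of size $r$, every pair is seen in a proportion $\frac{r(r-1)}{k(k-1)}$ of them. There, this gives lower bounds for crossing numbers. We use it for an upper bound: our pairs are the two ends of the arcs that cut the surface into a disc, and we find that some half of the system sees almost a quarter of these arcs. Repeating this, we split the surface into nested subsurfaces such that those of genus about $s$ have boundaries of total length about $m\sqrt{g/s}$, up to logarithms. Two such splittings can be superposed with few crossings. The closest statement known to us is Parlier's bound of order $g^{3/2}\sqrt{\log g}$ for the length of a cut system on a hyperbolic surface \cite{Parlier}, which displays the same square root. A cut system of such length would only give back a factor of order $g$; we need separating curves that are short at all scales at once.

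Theorem~\ref{thm:main} combines two results. Proposition~\ref{prop:matching} in Section~\ref{sec:nests} bounds the joint crossing number in terms of nested subsurfaces, and Proposition~\ref{prop:profile} in Section~\ref{sec:short} provides these subsurfaces. The counting argument is carried out in Section~\ref{sec:counting}. Along the way, we recover Negami's bound in Section~\ref{sec:small}. The theorem and its consequences for graphs are deduced in Section~\ref{sec:growth}. Apart from the classification of surfaces, the only result we quote is the planar theorem of \cite{MSTW}.

\section{Joint crossing number of curves}\label{sec:definitions}

Let $F$ be a compact connected surface. A \emph{system} in $F$ is a finite union $\alpha$ of disjoint simple closed curves and properly embedded arcs. Its components may be inessential or parallel, and $|\alpha|$ denotes their number. A \emph{multicurve} is a system without arcs. All intersections are taken to be transverse, and two systems under comparison have no common endpoint.

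A homeomorphism of $F$ is \emph{admissible} if it fixes $\partial F$ pointwise and, for orientable $F$, preserves the orientation. The \emph{joint crossing number} of two systems is
\[\jcr(\alpha,\beta)=\min\{\#(\varphi(\alpha)\cap\beta)\mid \varphi\text{ admissible}\}.\]
It does not change if an admissible homeomorphism is applied to either system. If a multicurve cuts $F$ into pieces $F_i$, then admissible homeomorphisms of the pieces fit together, so
\begin{equation}\label{eq:cut}
\jcr(\alpha,\beta)\le\sum_i\jcr(\alpha\cap F_i,\beta\cap F_i).
\end{equation}
Often we find one multicurve for $\alpha$ and another one for $\beta$. If they have the same topological type, we make them coincide by an admissible homeomorphism \cite[Section 1.3]{FM} and then apply \eqref{eq:cut}.

A closed component of a system becomes an arc if we remove a small disc around one of its points, away from the other system. Admissible homeomorphisms extend over these discs by the identity. For upper bounds, we may therefore assume that $\partial F\neq\emptyset$ and that both systems consist of arcs.

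The \emph{total genus} of a possibly disconnected orientable surface is the sum of the genera of its components. It does not increase when we pass to a subsurface. Cutting along an arc lowers it by at most one, and not at all if the arc joins two different boundary curves.

All constants implied by $O(\cdot)$ are absolute. In Sections~\ref{sec:small}--\ref{sec:short}, all surfaces are orientable.

\begin{thm}[Matou\v{s}ek, Sedgwick, Tancer, Wagner \cite{MSTW}]\label{thm:planar}
If $F$ is a sphere with any number of holes, then $\jcr(\alpha,\beta)=O(|\alpha||\beta|)$ for all systems $\alpha,\beta$ in $F$.
\end{thm}

\section{Small genus}\label{sec:small}

We first show that handles can be split off one at a time by curves that cross each arc a bounded number of times. This gives a bound that is linear in the genus, which we will only need in genus at most one. Both lemmas are variants of arguments in \cite{LPVV} and \cite{Negami}.

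\begin{lem}\label{lem:curves}
Let $F$ have genus $h$ and non-empty boundary, let $\alpha$ be a system of arcs, and let $B_1,\dots,B_p$ be distinct boundary curves, where $p\ge0$. There are connected subsurfaces $F_0\subset\dots\subset F_{p+h}$ such that:
\begin{enumerate}[label=(\roman*)]
\item $F_i$ has genus $\max\{0,i-p\}$ and is bounded by the curves $B_j$ with $j\le\min\{i,p\}$ and by one curve $c_i$ in the interior of $F$;
\item the curves $c_i$ are disjoint, and each meets $\alpha$ at most $4|\alpha|$ times;
\item for $i>p$, the surface between $c_{i-1}$ and $c_i$ contains a non-separating curve that meets $\alpha$ at most $5|\alpha|$ times.
\end{enumerate}
\end{lem}
\begin{proof}
Add arcs to $\alpha$ until it cuts $F$ into discs. The \emph{dual graph} $H$ has a vertex in each disc and an edge crossing each arc once; it is a spine of $F$. Let $F_0$ be a thin neighbourhood of a spanning tree of $H$. For $i\le p$, obtain $F_i$ by thickening $F_{i-1}$ and adding a collar of $B_i$, together with a band that joins it to a vertex of $H$ within one of the discs.

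Now suppose that $i\ge p$ and that $F_i$ has genus less than $h$. The edges of $H$ that have not been used are arcs with ends on $c_i$. If no two of them had alternating ends, adding all of them would not raise the genus. This is impossible, since a neighbourhood of $H$ has genus $h$. Adding two edges with alternating ends gives $F_{i+1}$.

Each $c_i$ crosses an arc of $\alpha$ at most twice near $H$ and at most once near either end. For (iii), close up one of the two new edges by an arc parallel to $c_{i-1}$. The other edge yields a curve crossing it once.
\end{proof}

\begin{lem}\label{lem:linear}
If $F$ has genus $h$, then $\jcr(\alpha,\beta)=O((h+1)|\alpha||\beta|)$.
\end{lem}
\begin{proof}
We may assume that the systems consist of arcs. Apply Lemma~\ref{lem:curves} with $p=0$ to $\alpha$. The curves in (ii) and (iii) cut $F$ into a disc, $h$ four-holed spheres and a planar surface containing $\partial F$. Each piece contains $O(|\alpha|)$ arcs of $\alpha$. The multicurve obtained from $\beta$ has the same type, so the claim follows from \eqref{eq:cut} and Theorem~\ref{thm:planar}.
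\end{proof}

\section{Nested subsurfaces}\label{sec:nests}

From here to the end of Section~\ref{sec:short}, $F$ has genus $g\ge1$ and one boundary curve, and $\alpha,\beta$ are systems of arcs. In this section, we reduce our problem to finding short separating curves for each system on its own.

\begin{defi}
A \emph{block} is a connected subsurface $N\subset F$ with one boundary curve and genus $g(N)\ge1$. A \emph{nest} is a finite family of blocks, containing $F$, in which any two are disjoint or one lies in the interior of the other. The \emph{children} of a member $N$ are the maximal members properly contained in it, and its \emph{shell} $Z_N$ is what remains after removing their interiors. A shell is \emph{simple} if it has genus at most one and $N$ has at most two children. A nest is simple if all its shells are.
\end{defi}

Given a nest for $\alpha$, let $\omega_\alpha(N)=|\alpha\cap Z_N|$. This number is at most $\#(\alpha\cap\partial Z_N)$. The \emph{profile} of the nest is the function
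\[\Phi_\alpha(s)=\sum_{g(N)\ge s}\omega_\alpha(N),\qquad 1\le s\le g.\]

\begin{lem}\label{lem:refine}
Suppose that $N$ has $p$ children and that its shell has genus $h$ and contains $w$ arcs of $\alpha$. By adding blocks contained in $N$, this shell can be divided into at most $h+p+1$ simple shells with $O(w)$ arcs each.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:curves} to $Z_N$, with the boundaries of the children as $B_1,\dots,B_p$, and add the blocks bounded by $c_1,\dots,c_{p+h}$.
\end{proof}

\begin{prop}\label{prop:matching}
Given a simple nest for $\alpha$ and a simple nest for $\beta$,
\[\jcr(\alpha,\beta)=O\Bigl(\frac1g\sum_{s=1}^g\Phi_\alpha(s)\,\Phi_\beta(s)\Bigr).\]
\end{prop}
\begin{proof}
We write $N$ for members of the first nest and $M$ for members of the second. The expression in brackets equals
\[E=\frac1g\sum_{N,M}\omega_\alpha(N)\,\omega_\beta(M)\min\{g(N),g(M)\}.\]

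We begin by putting both nests in a standard position. View $F$ as the annulus $(\R/g\Z)\times[-1,1]$, with one boundary curve capped off and with a disc of radius $\frac14$ around each point $(i,0)$, $i\in\Z/g\Z$, replaced by a one-holed torus. Assign to each $N$ an interval $I_N\subset\{1,\dots,g\}$ of size $g(N)$, such that the children of $N$ get disjoint subintervals of $I_N$. Do the same for the second nest, and shift all its intervals by one uniformly random element of $\Z/g\Z$.

For all members other than $F$, choose distinct numbers $\delta\in(\frac14,\frac12)$ that increase with the genus across both nests, and with inclusion within each nest. Represent a member with interval $\{a,\dots,b\}$ by the rectangle $[a-\delta,b+\delta]\times[-\delta,\delta]$, together with the tori in it. A nest is determined up to admissible homeomorphisms by its inclusion order and its genera. After moving $\alpha$ and $\beta$ separately, we may thus assume that both nests consist of these rectangles.

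We claim that for all $N$ and all $M\ne F$,
\begin{equation}\label{eq:expect}
\mathbb{E}\,|\partial M\cap Z_N|\le\frac{30}{g}\min\{g(N),g(M)\}.
\end{equation}
The boundaries of two rectangles cross at most four times, so $\partial M\cap Z_N$ has at most six components. It remains to bound the probability that it is non-empty. If $g(M)>g(N)$, only the vertical sides of $M$ can meet $N$. This requires an end of $I_M$ to lie in $I_N$, which has probability at most $2g(N)/g$. If $g(M)\le g(N)$, mark the ends of the intervals of the children of $N$, and the point of $I_N$ outside these intervals if there is one. There are at most five marks. If $I_M$ contains none of them, then $M$ is disjoint from $N$ or lies in the interior of a child of $N$. So the probability is at most $5g(M)/g$, and \eqref{eq:expect} follows.

For $M\ne F$ with parent $M^+$, set $\mu(M)=\omega_\beta(M)+\omega_\beta(M^+)$. Let $\hat\beta$ be the multicurve consisting of $\mu(M)$ close parallel copies of each $\partial M$. A parent has at most two children and no smaller genus, so by \eqref{eq:expect} there is a shift for which
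\[\sum_N\omega_\alpha(N)\,|\hat\beta\cap Z_N|=O(E).\]
Fix this shift. By Lemma~\ref{lem:linear}, applied in each shell $Z_N$, there is an admissible $\varphi$ with $\#(\varphi(\alpha)\cap\hat\beta)=O(E)$.

If $\mu(M)>0$, replace $\partial M$ by the copy that meets $\varphi(\alpha)$ least often. This does not change $\omega_\beta$, and we get
\begin{align*}
\sum_M\omega_\beta(M)\,|\varphi(\alpha)\cap Z_M|
&\le 2|\alpha|\,\omega_\beta(F)+\sum_{M\ne F}\mu(M)\,\#(\varphi(\alpha)\cap\partial M)\\
&\le 2\,\omega_\alpha(F)\,\omega_\beta(F)+\#(\varphi(\alpha)\cap\hat\beta)=O(E).
\end{align*}
A second application of Lemma~\ref{lem:linear}, now in each shell $Z_M$, completes the proof.
\end{proof}

\section{Counting chords}\label{sec:counting}

We now sweep through $F$ with a curve that always meets $\alpha$ in the same number of points. The counting argument lets us steer the sweep so that it passes many handles while only a small part of the curve takes part.

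Choose $2g$ disjoint arcs that avoid $\alpha$ and cut $F$ into a disc. For instance, take parallel copies of the arcs not crossed by the spanning tree in the proof of Lemma~\ref{lem:curves}. We call them \emph{chords}. The \emph{front} is a simple closed curve, initially parallel to $\partial F$. It meets $\alpha$ in $2|\alpha|$ points, the \emph{strand points}, and it meets each unused chord in two points, its \emph{ends}.

Two unused chords are \emph{linked} if their ends alternate on the front. To \emph{pivot} on a linked pair $c,d$ is to push the front past a thin neighbourhood of $c\cup d$, after which $c$ and $d$ are \emph{used}. The new front is again a single curve with $2|\alpha|$ strand points, and the surface between the two fronts has genus one.

Closed up along the front, the unused chords form a basis of the homology mod 2 of the surface ahead of it, and the intersection number $\langle x,y\rangle$ is 1 exactly for linked pairs. In particular, every unused chord is linked with some other one. A pivot on $c,d$ projects the remaining classes onto the orthogonal complement of $c$ and $d$, so it replaces $\langle x,y\rangle$ by
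\begin{equation}\label{eq:pivot}
\langle x,y\rangle+\langle x,c\rangle\langle y,d\rangle+\langle x,d\rangle\langle y,c\rangle.
\end{equation}

A \emph{window} is a finite union $U$ of disjoint closed arcs of the front, with endpoints off $\alpha$ and off the chords. As long as we only pivot on chords with both ends in $U$, the complementary arcs are merely pushed forward. Thus $U$ is carried along as a window, with the same number of arcs, the same strand points and the same ends of unused chords.

We fix
\[L=\lceil\log_2g\rceil+2,\qquad K=2L^2.\]
The following lemma is our form of the counting argument in \cite{Jorg}.

\begin{lem}\label{lem:count}
Let $U$ be a window with $k$ arcs and $w$ strand points, and let $S$ be a set of unused chords with both ends in $U$. Then the interior of $U$ contains a window $U'$ with at most $k+2L$ arcs and at most $w/2$ strand points, which contains both ends of at least $\frac14(1-\frac1L)|S|$ chords of $S$.
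\end{lem}
\begin{proof}
Go through the arcs of $U$ in order. Each time $\lfloor w/2L\rfloor$ strand points have been passed, remove a small neighbourhood of the next one. This divides $U$ into $2L$ parts, some possibly empty, with at most $w/2L$ strand points each, and it creates at most $2L-1$ new arcs.

Consider all $\binom{2L}{L}$ unions of $L$ parts. Each chord of $S$ has both ends in at least $\binom{2L-2}{L-2}$ of them, which is a proportion of
\[\frac{L(L-1)}{2L(2L-1)}\ge\frac14\Bigl(1-\frac1L\Bigr).\]
So one of the unions contains enough chords. Shrink it slightly to obtain $U'$.
\end{proof}

We apply this lemma recursively. Two points need care. Only a small share of the chords in a window may be used, or the loss at each level would add up to a power of $g$. Moreover, the chords in a small window need not be linked with each other; such chords are handed back to a larger window, where they find a partner.

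Set $a_0=3$ and $a_j=3+\frac{L}{L-1}a_{j-1}$. Since $(\frac{L}{L-1})^L\le4$, we have $a_j\le12L$ for $j<L$.

\begin{defi}\label{def:phase}
A \emph{phase of level $j$}, where $0\le j<L$, starts with a window $U$ of at most $K-2Lj$ arcs and a set $S$ of at least $a_jK4^j$ unused chords with both ends in $U$. An unused chord of $S$ is \emph{isolated} if it is linked with no other unused chord of $S$. The phase pivots on pairs in $S$ and declares some isolated chords \emph{spent}, as follows.
\begin{enumerate}[label=(\arabic*)]
\item Perform $K$ \emph{opening steps}. In each step, pivot on a linked pair of $S$. If possible, choose it such that one of its chords joins two components of the region swept by $U$ so far. If there is no linked pair, declare one more unused chord spent instead.
\item If $j\ge1$, do the following four times.
\begin{enumerate}[label=(\alph*)]
\item Apply Lemma~\ref{lem:count} to $U$ and the chords of $S$ that are neither used nor spent. Run a \emph{subphase} of level $j-1$ with the resulting window and chords.
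\item Let $P$ be the set of chords that are spent at the end of this subphase. As long as some chord of $P$ is linked with an unused chord of $S$, pivot on such a pair. Then declare the unused chords of $P$ spent in the present phase. We call this the \emph{pairing}.
\end{enumerate}
\end{enumerate}
The front is pushed forward a little before and after each of these parts.
\end{defi}

\begin{lem}\label{lem:phase}
A phase of level $j$ can always be carried out. At its end, the number of pivots, including those in subphases, plus the number of spent chords equals
\[t_j=K\,\frac{4^{j+1}-1}{3}.\]
\end{lem}
\begin{proof}
We use induction on $j$. By \eqref{eq:pivot}, isolated chords remain isolated during the phase. In particular, the chords of $P$ are pairwise unlinked when a pairing begins. They remain so, again by \eqref{eq:pivot}, because each pivot of the pairing involves a chord of $P$. Hence each such pivot uses one chord of $P$ and one chord that is neither in $P$ nor spent.

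The phase and all its descendants have $t_j$ opening steps in total. Each of them accounts for exactly one pivot or for one chord that is still spent at the end. So at any time, at most $2t_j<3K4^j$ chords of $S$ are used or spent. The opening steps are therefore possible. Moreover, Lemma~\ref{lem:count} is always applied to at least $(a_j-3)K4^j$ chords and returns at least
\[\Bigl(1-\frac1L\Bigr)(a_j-3)K4^{j-1}=a_{j-1}K4^{j-1}\]
of them, in a window of at most $K-2L(j-1)$ arcs.
\end{proof}

We now turn phases into blocks. The handles created in the pairings are not inside the blocks of any subphase, but they can be cut open by a short multicurve.

\begin{lem}\label{lem:blocks}
Consider a phase of level $j$ whose window has $w$ strand points. One can assign to it at most $K$ disjoint blocks in the region swept by its window, and a multicurve $\gamma$, such that:
\begin{enumerate}[label=(\roman*)]
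\item the blocks have genus at most $2K4^j$, and their boundaries meet $\alpha$ at most $2w$ times in total;
\item the blocks of the subphases and $\gamma$ are disjoint and lie in the interiors of these blocks, and $\gamma$ meets $\alpha$ at most $4w$ times;
\item after removing the blocks of the subphases and cutting along $\gamma$, what remains of each block has total genus at most $9K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma$ be the surface between the first and the last front of the phase. Its genus is the number of pivots, hence at most $t_j\le2K4^j$. Let $A\subset\Sigma$ be the region swept by the window $U$. It is obtained from $\Sigma$ by removing at most $K$ rectangles, which are swept by the complementary arcs. Its boundary meets $\alpha$ in $2w$ points. Every boundary curve of $A$ contains an arc of the initial window, since the final window consists of arcs and each of their endpoints is joined to the initial window by a side of a rectangle.

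Let $A_0\subset A$ be the part swept during the opening steps. The window has at most $K$ arcs, so at most $K-1$ of these steps can join two components. At some opening step, therefore, every non-isolated chord of $S$ has both ends in one component. This remains true, and only non-isolated chords are ever used. Consequently, each component of $A$ contains exactly one component of $A_0$, and its boundary curves are connected to each other by chords used in the opening steps.

In each component of $A$, cut along a set of these chords that forms a spanning tree on its boundary curves. The result has one boundary curve and the same genus. The cuts avoid $\alpha$ and lie in $A_0$, so they also avoid the subphases and the pairings. Our blocks are the resulting surfaces of positive genus, shrunk slightly. This gives (i) and the statement about subphases in (ii). Note that
\begin{equation}\label{eq:loss}
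\text{$\Sigma$ with the blocks removed has genus at most $K$.}
\end{equation}

Next, consider a pairing with $t$ pivots. The surface between its first and last front has genus $t$. We can sweep it by first passing the $t$ chords taken from $P$, and then their partners. As the former are pairwise unlinked, the intermediate front consists of $t+1$ circles. They cut the surface into two connected pieces, which are planar by an Euler characteristic count. At least one and at most $K$ of the circles contain an arc complementary to the window. Cutting along all the others leaves a connected surface of genus less than $K$. These other circles lie in $A$ and meet $\alpha$ at most $w$ times in total.

Collect these circles from the four pairings, and let $\gamma$ consist of those that lie in a block. Then (ii) holds. For (iii), the fronts divide $\Sigma$ into at most nine parts: the opening steps, four subphases and four pairings. Remove the blocks of the subphases and cut along all the collected circles. Then each part has genus at most $K$; for the subphases, this is \eqref{eq:loss}. The result has genus at most $9K$, and it contains the surfaces in (iii).
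\end{proof}

\section{Short separating curves}\label{sec:short}

In this section, we construct a simple nest with a small profile. We first deal with a shell whose handles are cut open by a short multicurve. Each such handle has two feet, and we sort the handles by the positions of both feet, using the median subdivision familiar from multidimensional search trees \cite{Bentley}.

\begin{lem}\label{lem:feet}
Let $N$ be a member of a nest, with $p$ children. Let $\gamma$ be a multicurve in the interior of $Z_N$ such that $Z_N$ cut along $\gamma$ has total genus at most $h$ and contains at most $w$ arcs of $\alpha$. By adding blocks contained in $N$, the shell $Z_N$ can be divided into simple shells whose contribution to $\Phi_\alpha(s)$ is zero for $s>g(N)$, and otherwise
\[O\Bigl(w\bigl(h+p+1+\sqrt{g(N)/s}\bigr)\Bigr).\]
\end{lem}
\begin{proof}
Reglue the pieces along curves of $\gamma$ that form a spanning tree on them. This preserves the total genus, so we may assume that the cut surface is connected. Let $t$ be the number of curves in $\gamma$. If $t\le1$, the claim follows from Lemma~\ref{lem:refine}, so let $t\ge2$. Each curve of $\gamma$ gives two boundary curves of the cut surface, which we call its first and second \emph{foot}.

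Take a spanning tree of a dual graph of the cut surface and join it to the feet, as in the proof of Lemma~\ref{lem:curves}. It crosses each arc of $\alpha$ at most once. Walking around it, we find disjoint arcs that join the feet in a chain and cross $\alpha$ at most $2w$ times. A thin neighbourhood of the chain and the feet is a rectangle with holes, in which $\alpha$ consists of at most $4w$ vertical segments. Each foot lies in its own narrow vertical \emph{column}, and the segments in this column run from the foot to the top or to the bottom. By changing coordinates near the column, we can make the foot as flat as we like and place it at any height.

The columns and the segments outside columns form a sequence from left to right. We weight each of its elements by the number of segments in it. The whole sequence is the \emph{interval of depth $0$}. Every non-empty interval of depth $i$ has a \emph{median}, that is, an element such that the part on either side of it has at most half the weight. These two parts are intervals of depth $i+1$. An interval of depth $i$ thus has weight at most $4w2^{-i}$.

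A \emph{cell} of depth $i$ is a pair $(I,J)$ of intervals of depth $i$; it has four subcells. The cell of depth $0$ receives all curves of $\gamma$. A cell that receives some curves keeps one of them. It also keeps any curve whose first foot is in the median of $I$ or whose second foot is in the median of $J$, so it keeps at most three. Every other curve is passed to the subcell $(I',J')$ with its first foot in $I'$ and its second foot in $J'$. We ignore cells that receive nothing.

To each cell $(I,J)$, assign a rectangle $R$ over $I$ and a rectangle $R'$ over $J$. At depth $0$, they lie in the upper and the lower half of the picture. The rectangles of the subcells lie in the interiors of $R$ and $R'$, respectively, and occupy pairwise disjoint ranges of heights. Place the first and second feet of the curves kept by the cell in $R$ and $R'$, higher than the rectangles of the subcells. The holes of $R$ and $R'$ are then exactly the first and second feet of the curves that the cell receives.

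Suppose that the cell receives $u$ curves. After regluing, $R\cup R'$ is a surface of genus $u-1$ with two boundary curves. Cut it along an arc that descends from the top of $R$ to the first foot of a kept curve, leaves through the second foot, passes around it and ascends to the top of $R'$. This arc avoids the subcells and crosses $\alpha$ at most $4w2^{-i}$ times. For $u\ge2$, the result is a block, which we add to the nest. Its boundary meets $\alpha$ in $O(w2^{-i})$ points. It has at most four children, and its shell has genus at most six and contains $O(w2^{-i})$ arcs.

There are at most $4^i$ blocks of depth $i$. They are disjoint, so at most $g(N)/s$ of them have genus at least $s$. Apply Lemma~\ref{lem:refine} to each. For $s\le g(N)$, their total contribution to $\Phi_\alpha(s)$ is
\[O\Bigl(\sum_{i\ge0}w2^{-i}\min\{4^i,g(N)/s\}\Bigr)=O\bigl(w\sqrt{g(N)/s}\bigr).\]
The block of depth $0$ has genus $t-1$. So $N$ now has $p+1$ children, and its shell has genus at most $h+1$ and contains $O(w)$ arcs. One more application of Lemma~\ref{lem:refine} gives the remaining term.
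\end{proof}

\begin{prop}\label{prop:profile}
Every system of arcs $\alpha$ has a simple nest such that, for $1\le s\le g$,
\[\Phi_\alpha(s)=O\bigl(|\alpha|\,L^{5/2}\sqrt{g/s}\bigr).\]
\end{prop}
\begin{proof}
We sweep through $F$ by a sequence of \emph{main phases}. As long as the number $\nu$ of unused chords is at least $3K$, run a phase on all of them, with the front minus a small arc as its window. Its level $D$ is the largest integer with $12LK4^D\le\nu$, or $0$ if $\nu<12LK$. Then $D<L$, and the requirements of Definition~\ref{def:phase} are met.

No chord is isolated in a main phase. By Lemma~\ref{lem:phase}, such a phase makes at least $K4^D$ pivots. Since it starts with $\nu<48LK4^D$, there are at most $24L$ main phases of each level, and $O(L^2)$ in all. As $\nu\le2g$ and $L^3=O(g)$, every level that occurs satisfies $2^D=O(\sqrt{g/L^3})$. Hence
\begin{equation}\label{eq:main}
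\sum_{\text{main phases}}2^D=O\bigl(\sqrt{g/L}\bigr).
\end{equation}

Our nest consists of $F$, the surfaces of positive genus ahead of the front after each main phase, and the blocks that Lemma~\ref{lem:blocks} assigns to all phases. The window of a main phase is a single arc, so the phase has a single block, which carries all the genus that is swept. The shells of $F$ and of the surfaces ahead of the fronts are therefore simple, except possibly for the last one, which has no children and genus less than $2K$. Each of them contains $O(|\alpha|)$ arcs. After applying Lemma~\ref{lem:refine} to the last one, they contribute $O(|\alpha|L^2)$ to the profile.

A main phase of level $D$ contains $4^{D-j}$ phases of level $j$, and each of their windows has at most $w=2|\alpha|2^{j-D}$ strand points. Consider one of these phases. By Lemma~\ref{lem:blocks}, the shells of its blocks, cut along $\gamma$, contain $O(w)$ arcs altogether. We apply Lemma~\ref{lem:feet} to each of them, with $h=9K$ and $p\le4K$. The phase contributes nothing to $\Phi_\alpha(s)$ unless $2K4^j\ge s$, and in that case it contributes
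\[O\bigl(w(K+2^j\sqrt{K/s})\bigr).\]
The total contribution of the main phase is thus
\[O\Bigl(|\alpha|\,2^D\sum_{\substack{0\le j\le D\\ 2K4^j\ge s}}\bigl(K2^{-j}+\sqrt{K/s}\bigr)\Bigr)
=O\bigl(|\alpha|\,2^D(K+L)\sqrt{K/s}\bigr),\]
which is $O(|\alpha|\,2^DL^3/\sqrt s)$. Summing by means of \eqref{eq:main} gives the claim.
\end{proof}

\section{Order of growth}\label{sec:growth}

We can now prove the main theorem. The reductions that remove the dependence on the genus and treat non-orientable surfaces follow ideas from \cite{MSTW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\partial F\ne\emptyset$ and that $\alpha$ and $\beta$ consist of arcs. If $g=0$, Theorem~\ref{thm:planar} applies.

First, let $F$ be orientable with one boundary curve. Propositions~\ref{prop:matching} and~\ref{prop:profile} give
\[\jcr(\alpha,\beta)=O\Bigl(\frac1g\sum_{s=1}^g mnL^5\,\frac gs\Bigr)=O(mnL^6).\]

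Next, let $F$ be orientable with any number of boundary curves. If $g>\max\{m,n\}$, then $F$ cut along $\alpha$ has positive total genus, so some non-separating curve avoids $\alpha$. The same holds for $\beta$. Make these two curves coincide and cut along them. Repeating this, we may assume that $g\le\max\{m,n\}$. By Lemma~\ref{lem:curves} with $p=0$, there is a curve that meets $\alpha$ at most $4m$ times and divides $F$ into a surface of genus $g$ with one boundary curve and a planar surface containing $\partial F$. There is a curve of the same type for $\beta$. The bound now follows from \eqref{eq:cut}, Theorem~\ref{thm:planar} and the first case.

Finally, let $F$ be non-orientable. Fix a class $\xi\in H_1(F;\Z/2)$ that has odd intersection exactly with the one-sided loops; it exists because the boundary curves are two-sided. Represent $\xi$ by a set of edges of a dual graph of $\alpha$, and add two parallel copies of every edge of a spanning tree. The result is connected and all its degrees are even. Smooth it at the vertices, and join different components by bands near the vertices. This gives a simple closed curve $c_\alpha$ in the class $\xi$ that meets $\alpha$ at most $3m$ times. Construct $c_\beta$ in the same way.

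Cutting along either curve gives a connected orientable surface, and both curves are one-sided or both are two-sided. Since $c_\alpha$ and $c_\beta$ together bound a chain mod 2 in the interior of $F$, the two cut surfaces can be oriented so that the orientations agree along $\partial F$. By the classification of surfaces, an admissible homeomorphism takes $c_\alpha$ to $c_\beta$. Cut along this curve and apply the orientable case to the resulting systems, which have at most $4m$ and $4n$ arcs.
\end{proof}

Together with the lower bound of order $mn$ in \cite{MSTW}, the theorem determines the exponent in the problem of Matou\v{s}ek, Sedgwick, Tancer and Wagner.

\begin{cor}
The maximum of $\jcr(\alpha,\beta)$, over all compact surfaces and all pairs of systems with $n$ components each, is $n^{2+o(1)}$.
\end{cor}

\begin{cor}\label{cor:graphs}
Let $G_1$ and $G_2$ be graphs embedded in a closed surface of genus $g$. There is a homeomorphism $\varphi$ such that $\varphi(G_1)$ and $G_2$ meet only in transverse crossings of edges, and the number of these crossings is
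\[O\bigl(|E(G_1)|\,|E(G_2)|\,\log^6(g+2)\bigr).\]
\end{cor}
\begin{proof}
Put the graphs in general position and remove small discs around all vertices. Apply Theorem~\ref{thm:main} to the two systems formed by the edges, and extend the homeomorphism by the identity.
\end{proof}

Taking for $G_1$ a graph with one vertex and one face, we see that a surface can be cut into a polygon with any prescribed gluing pattern by loops that cross a given graph $G$ only $O(g|E(G)|\log^6(g+2))$ times. Without the logarithm, this is known for special patterns such as the canonical ones \cite{LPVV,FHM}, while Negami's bound gives $O(g^2|E(G)|)$ in general.

\section{A brief outlook}\label{sec:outlook}

We have made no effort to optimise the power of the logarithm. Even a profile of order $|\alpha|\sqrt{g/s}$ would leave a factor $\log g$ in Proposition~\ref{prop:matching}, because all scales then contribute equally. Any smaller exponent would make the sum bounded. A positive answer to the following question would therefore prove Negami's conjecture.

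\begin{ques}
Is there an $\varepsilon>0$ such that every system of arcs $\alpha$ has a simple nest with $\Phi_\alpha(s)=O\bigl(|\alpha|(g/s)^{1/2-\varepsilon}\bigr)$?
\end{ques}

Our argument controls only the total number of crossings, and a single pair of curves may still cross often.

\begin{ques}
Can two systems on a surface of genus $g$ always be superposed so that every curve of one crosses every curve of the other at most $\log^{O(1)}(g+2)$ times?
\end{ques}

\end{document}
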